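\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbf R}
\newcommand{\Hop}{\mathbf H}
\newcommand{\Sop}{\mathbf S}
\newcommand{\Hil}{\mathcal H}
\newcommand{\OO}{\mathcal O}
\newcommand{\jx}{\langle x\rangle}
\newcommand{\tphi}{\tilde\phi}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Complete time asymptotics of fast diffusion]{Complete time asymptotics of fast diffusion in Euclidean space: up to and into the continuous spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive a complete long-time asymptotic expansion for mass-preserving fast diffusion on $\R^n$ about the Barenblatt solution. Its first part is a finite sum of exponentials in self-similar time, which reaches the onset of the continuous spectrum. This proves a conjecture of Denzler, Koch and McCann, for rational as well as irrational exponents: eigenvalue resonances produce no secular terms. The second part comes from the continuous spectrum and expands in half-integer powers of time; we show that it is really present. The data need not be comparable to the Barenblatt profile. We find the exact tail exponent above which the complete expansion holds and, for every fatter power tail, the exact rate at which it breaks down.
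\end{abstract}

\maketitle

\section{Introduction}

Nonnegative integrable solutions of the fast diffusion equation
\begin{equation}\label{fde}
\rho_\tau=\frac1m\Delta\rho^m \quad\text{on }[0,\infty[\,\times\R^n,
\qquad \max\Bigl\{0,\frac{n-2}{n}\Bigr\}<m<1,
\end{equation}
conserve their mass and approach the self-similar Barenblatt solution \cite{FK,V}. Rates for this approach go back to \cite{CT,O,DD}. They were extended and sharpened in \cite{CV,KM,BBDGV}, and the corrections due to translations in space and time were extracted in \cite{MS,BDGV,DT}. The spectrum of the linearized problem was computed in \cite{DM}, and Denzler, Koch and McCann \cite{DKM} connected its higher modes to the nonlinear flow, up to twice the spectral gap. They conjectured an expansion reaching the continuous spectrum, and left open how anything beyond that threshold could be resolved. This paper proves the conjecture and continues the expansion into the continuous spectrum.

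To state the results, set
\[
N=\frac2{1-m},\qquad p=N-n>0,\qquad a=\frac p2+1,\qquad \jx=(1+|x|^2)^{1/2}.
\]
The substitution $u(t,x)=e^{nNt}\rho(\tau,e^{Nt}x)$, $e^{2pt}=1+2p\tau$, turns \eqref{fde} into
\begin{equation}\label{resc}
u_t=\frac1m\Delta u^m+N\,\nabla\cdot(xu),
\end{equation}
which has the stationary solutions $u_B=(B+|x|^2)^{-N/2}$. The symmetry $u\mapsto\lambda^Nu(t,\lambda x)$ lets us assume throughout that $B=1$ and that $u_0=u(0,\cdot)\ge0$ has the same mass as $u_B=\jx^{-N}$.

The decay rates of the linearization are conveniently expressed through
\[
\omega(\gamma)=\gamma(2a-\gamma),\qquad \theta(\nu)=a-\sqrt{a^2-\nu}\quad(0\le\nu\le a^2).
\]
Thus $\theta(\nu)$ and $2a-\theta(\nu)$ are the roots of $\omega(\gamma)=\nu$. The eigenvalues are
\begin{equation}\label{eig}
\mu_{\ell k}=\omega(\ell+2k)+\ell(\ell+n-2),\qquad \ell,k\in\{0,1,2,\dots\},\quad \ell+2k<a,
\end{equation}
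with $\ell\le1$ if $n=1$, and the continuous spectrum begins at $a^2$. In the notation of \cite{DKM}, $\mu_{\ell k}=-\lambda_{\ell k}$ and $a^2=-\lambda_0^{\rm cont}$. Let $\Sigma$ be the discrete set of all nonempty finite sums of positive eigenvalues, repetitions allowed. Sums over $\mu$ run through $\Sigma$ unless we say otherwise. Let $C^\alpha(\mathcal M)$, $0<\alpha<1$, be the H\"older space of the cigar metric $\jx^{-2}dx^2$. Its norm is dominated by a multiple of $\sup|f|+\sup\jx|\nabla f|$.

\begin{theorem}[The conjectured expansion]\label{t-conj}
Let $p>2$, and let $u$ solve \eqref{resc} with $\|u(t)/u_B-1\|_{L^\infty}\to0$. There are rational functions $u_\mu(x)$, independent of time, such that for every $\nu\in\,]2p,a^2]$
\begin{equation}\label{conj}
\Biggl\|\frac{\jx^2\,(u(t,x)/u_B(x)-1)-\sum_{\mu<\nu}u_\mu(x)e^{-\mu t}}{\jx^{\theta(\nu)}}\Biggr\|_{C^\alpha(\mathcal M)}=O(e^{-\nu t})
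\end{equation}
as $t\to\infty$. If the center of mass vanishes, then $u_\mu=0$ unless $\mu$ is a sum of eigenvalues $\mu_{\ell k}$ with $\ell+2k\ge2$.
\end{theorem}

Estimate \eqref{conj} is proved in \cite[Theorem 1.2]{DKM} for centered data under the restriction $\nu<4p$, which excludes part of the range once $p\ge6+4\sqrt2$. After a translation in $\tau$, the argument of \cite[\S11]{DKM} reaches certain $\nu<6p$. In the original time these errors are never smaller than $\tau^{-2}$ and $\tau^{-3}$ respectively. Theorem \ref{t-conj} reaches $\tau^{-(p+2)^2/8p}$, an order which is unbounded as $m\to1$.

\begin{remark}[Resonances]
The conjecture in \cite[\S1]{DKM} is \eqref{conj} for irrational $m$ and $\nu<a^2$. For rational $m$, coefficients polynomial in $t$ were anticipated, as in Angenent's expansion for the porous medium equation \cite{A}. They do not occur. Eigenvalues do coincide with sums of eigenvalues; for instance $\mu_{40}=2\mu_{20}$ whenever $n\ge2$ and $p>6$. But the nonlinearity never excites the resonant mode (Lemma \ref{l-nores}).
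\end{remark}

Our remaining results concern the whole range of $m$ in \eqref{fde}, and larger classes of data. They are simplest in terms of the pressure deviation
\[
\phi=u^{m-1}-\jx^2,\qquad\text{so that}\qquad u/u_B=(1+\phi/\jx^2)^{-N/2}.
\]
We impose one of two hypotheses, and attach two numbers $\sigma,\kappa_0$ to each.
\begin{itemize}
\item[$(T_q)$] For some $0<q\le p$, $\int_{|x|>R}u_0\le CR^{-q}$ for all $R>0$. Here $\sigma=2$ and $\kappa_0=\frac{p-q}{Nq}$.
\item[$(P_\sigma)$] For some $0<\sigma<2$, $u_0$ is positive and continuous and $|\phi(0,x)|\le C\jx^\sigma$. Here $\kappa_0=0$.
\end{itemize}
Bonforte and Simonov \cite{BS} showed, for $n\ge3$, that $(T_p)$ characterizes uniform convergence in relative error, which is the hypothesis of Theorem \ref{t-conj}. For $q<p$ the ratio $u/u_B$ may be unbounded at all times. Condition $(P_\sigma)$ implies $(T_p)$. It holds for continuous data trapped between two Barenblatt profiles, as in \cite{BBDGV}. Define
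\begin{equation}\label{nustar}
\begin{aligned}
\nu_*&=\sup\{\nu\in\,]0,a^2[\;:\ \sigma+\kappa_0\nu<2a-\theta(\nu)\}>0,\\
\Theta_\kappa(\nu)&=\max\{\sigma+\kappa\nu,\ \theta(\nu)\}.
\end{aligned}
\end{equation}
The estimates in the next two theorems hold for all large $t$, uniformly in $x\in\R^n$.

\begin{theorem}[Exponential terms for general tails]\label{t-exp}
Assume $(T_q)$ or $(P_\sigma)$. There are polynomials $\Phi_\mu$, for $\mu\in\Sigma\cap\,]0,\nu_*[$, of degree at most $\theta(\mu)$, such that for all $0<\nu<\nu_*$ and $\kappa>\kappa_0$
\begin{equation}\label{exp}
\phi(t,x)=\sum_{\mu<\nu}e^{-\mu t}\Phi_\mu(x)+O\bigl(e^{-\nu t}\jx^{\Theta_\kappa(\nu)}\bigr).
\end{equation}
\end{theorem}

The continuous spectrum becomes visible when
\begin{equation}\label{thin}
\sigma+\kappa_0a^2<a.
\end{equation}
Under $(P_\sigma)$ this means $\sigma<a$, with no restriction on $m$. Under $(T_q)$ it means
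\begin{equation}\label{qstar}
p>2\qquad\text{and}\qquad q>q_*:=\frac{p\,(p+2)^2}{(p+2)^2+2(p-2)(n+p)}.
\end{equation}
For $p>2$ one has $q_*<a<p$, so a finite moment of order $\frac p2+1$ is sufficient.

The bottom of the continuous spectrum belongs to the angular momenta $\ell\in I$, where $I=\{0\}$ if $n\ge2$ and $I=\{0,1\}$ if $n=1$. For $\ell\in I$, the generalized eigenfunctions and spectral densities are
\begin{align*}
Z_\ell(\xi,x)&=x^\ell\,{}_2F_1\Bigl(\frac{\ell-a+i\xi}2,\frac{\ell-a-i\xi}2;\frac n2+\ell;-|x|^2\Bigr),\\
w_\ell(\xi)&=\frac1{2\pi|S^{n-1}|}\,
\Biggl|\frac{\Gamma(\frac{\ell-a+i\xi}2)\,\Gamma(\frac{n+\ell+a+i\xi}2)}{\Gamma(\frac n2+\ell)\,\Gamma(i\xi)}\Biggr|^2,
\end{align*}
where $x^0=1$ and $|S^0|=2$. The density $w_\ell$ is even and real analytic on $\R$. It is positive at $\xi=0$ if $a-\ell$ is an even integer, and has a zero of order exactly two there otherwise.

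\begin{theorem}[Complete asymptotics]\label{t-cont}
Assume $(T_q)$ or $(P_\sigma)$, and \eqref{thin}. Then $\nu_*=a^2$. There are $\delta>0$, even functions $A_\ell$ holomorphic in $|\xi|<2\delta$, and (if $a^2\in\Sigma$) a polynomial $\Phi_{a^2}$ of degree less than $a$, such that
\begin{equation}\label{cont}
\begin{split}
\phi(t,x)=\sum_{\mu\le a^2}e^{-\mu t}\Phi_\mu(x)
&+\sum_{\ell\in I}\int_0^\delta e^{-(a^2+\xi^2)t}A_\ell(\xi)Z_\ell(\xi,x)w_\ell(\xi)\,d\xi\\
&+O\bigl(e^{-(a^2+\delta^2)t}\jx^a\bigr).
\end{split}
\end{equation}
The integrals are $o(e^{-a^2t})\jx^a$. Moreover, for every integer $J\ge1$,
\begin{equation}\label{series}
\begin{split}
\phi(t,x)=\sum_{\mu\le a^2}e^{-\mu t}\Phi_\mu(x)
&+e^{-a^2t}\sum_{j=0}^{J-1}t^{-j-\frac12}\,\Upsilon_j(x)\\
&+O\bigl(e^{-a^2t}t^{-J-\frac12}(1+\log\jx)^{2J+1}\jx^a\bigr),
\end{split}
\end{equation}
where $\Upsilon_j=\frac{\Gamma(j+1/2)}{2\,(2j)!}\sum_{\ell\in I}\partial_\xi^{2j}(A_\ell Z_\ell w_\ell)\big|_{\xi=0}$.
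\end{theorem}

Neither the new terms in \eqref{series} nor the restrictions on the tails can be dispensed with.

\begin{theorem}[Optimality]\label{t-opt}
{\rm(a)} For every $m$ in \eqref{fde} there is a positive radial datum with $u_0-u_B\in C_c^\infty$ for which
\[
\phi(t,0)=\sum_{\mu\le a^2}e^{-\mu t}\Phi_\mu(0)+(c+o(1))\,t^{-b}e^{-a^2t},\qquad c\neq0.
\]
Here $b=\frac12$ if $p\in\{2,6,10,\dots\}$, and $b=\frac32$ otherwise.

{\rm(b)} Assume $(T_q)$ with $q<p$, and $u_0(x)\ge c|x|^{-n-q}$ for large $|x|$, where $c>0$. Let $\Phi_\mu$ be any polynomials of degree at most $\theta(\mu)$ and less than $a$, and consider $\phi-\sum_{\mu\le a^2}e^{-\mu t}\Phi_\mu$. If $p\le2$ or $q<q_*$, then $\nu_*<a^2$, and for no $\nu>\nu_*$ is this difference $O(e^{-\nu t})$ locally uniformly in $x$. If $p>2$ and $q=q_*$, it is not $o(e^{-a^2t})\jx^a$.
\end{theorem}

\begin{remark}[Original variables]
Since $e^{-\mu t}=(1+2p\tau)^{-\mu/2p}$, the expansion \eqref{series} consists of finitely many powers of $1+2p\tau$, followed by a series whose terms have the orders $\tau^{-(p+2)^2/8p}(\log\tau)^{-j-1/2}$. By Theorem \ref{t-opt}(a), an expansion to all orders in powers of $\tau$ and integer powers of $\log\tau$ is impossible in general.
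\end{remark}

For the porous medium equation the spectrum is discrete, and higher asymptotics were obtained by Angenent \cite{A} and Seis \cite{S}. For fast diffusion on bounded domains, see \cite{CMS}. On $\R^n$, an algebraic rate caused by continuous spectrum was found in \cite{BGV} at the exponent $m=\frac{n-4}{n-2}$, where the spectral gap closes. Sharp rates depending on the tail of the data were found for $m<\frac{n-4}{n-2}$ by Fila, V\'azquez, Winkler and Yanagida \cite{FVWY}. The last two results lie in the extinction range, which we do not treat. Nor do we identify the exponentially smaller terms inside the remainder of \eqref{cont}.

\section{Overview of obstructions and strategies, and notation}

The trade-off between spatial growth and temporal decay discovered in \cite{DKM} underlies our argument: a remainder decaying like $e^{-\nu t}$ must be allowed to grow like $\jx^{\theta(\nu)}$. In \cite{DKM} one factor of each quadratic term is estimated without a weight, and this limits the attainable rate. We keep the estimates for all $\nu$ at once. Since $\theta$ is convex and $\theta(0)=0$, the product of two remainders never grows faster than its combined decay rate permits, and an induction on $\nu$ becomes possible.

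Resonances are a second obstruction. In the pressure variable the nonlinearity is exactly quadratic and the eigenfunctions are polynomials, so a count of degrees and angular momenta removes it.

Finally, fat tails destroy uniform parabolicity on the cigar. It survives in the region $\kappa_0\log\jx\le t+O(1)$, which is essentially a cone in terms of geodesic distance. We cut the solution off just inside this cone. The cutoff produces a source term, whose effect is measured by $\nu_*$.

We write $|f|_\gamma=\sup\jx^{-\gamma}|f(x)|$. The statement $f=\OO(\nu,\gamma)$ means
\[
|\partial_t^j\partial_x^\beta f(t,x)|\le C_{j\beta}\,e^{-\nu t}\jx^{\gamma-|\beta|}
\qquad\text{for all } j,\beta,x \text{ and } t\ge t_0 .
\]
The time $t_0$ does not depend on $j,\beta$, but may increase from one statement to the next. We put $(f,g)=\int fg\,\jx^{-N-2}dx$ and denote the associated Hilbert space by $\Hil$. The pairing $(\jx^\gamma,\jx^{\gamma'})$ is finite exactly when $\gamma+\gamma'<2a$.

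\section{The nonlinear and linear equations in pressure variables}

With $P=u^{m-1}=u^{-2/N}$, equation \eqref{resc} reads $u_t=-\frac N2\nabla\cdot(u\nabla\phi)$. Equivalently,
\begin{equation}\label{press}
P_t=P(\Delta P-2n)-\tfrac N2\nabla P\cdot(\nabla P-2x).
\end{equation}
This equation is invariant under $P\mapsto\lambda^{-2}P(t,\lambda x)$. It has the solutions
\begin{equation}\label{quad}
P=U(t)+W(t)|x|^2,\qquad W'=2pW(1-W),\qquad U'=2n(W-1)U,
\end{equation}
which are Barenblatt solutions translated in $\tau$. For positive initial values, $W=1+O(e^{-2pt})$ and $U$ has a positive limit.

In terms of $\phi$, \eqref{press} becomes
\begin{equation}\label{phi}
\phi_t=P\Delta\phi-\tfrac N2\nabla P\cdot\nabla\phi=\Hop\phi+Q(\phi,\phi),
\end{equation}
where
\[
\Hop=\jx^2\Delta-Nx\cdot\nabla,\qquad
Q(f,g)=\tfrac12(f\Delta g+g\Delta f)-\tfrac N2\nabla f\cdot\nabla g .
\]
We record that
\begin{gather}
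Q\bigl(\OO(\nu,\gamma),\OO(\nu',\gamma')\bigr)=\OO(\nu+\nu',\gamma+\gamma'-2),\label{prod}\\
\Hop|x|^\gamma=-\omega(\gamma)|x|^\gamma+\gamma(\gamma+n-2)|x|^{\gamma-2}.\label{power}
\end{gather}

\begin{remark}[Interior regularity]\label{r-reg}
Let $r_t=c_2\Delta r+c_1\cdot\nabla r+F$, where $c_j=\OO(0,j)$ and $c_2\ge c\jx^2$ with $c>0$. In the charts $x=x_0+\langle x_0\rangle z$, $|z|<\frac12$, this equation is uniformly parabolic with smooth coefficients, uniformly in $x_0$. Interior estimates \cite{LSU} bound the derivatives of $r$ at time $t$, linearly, by the values of $r$ and the derivatives of $F$ on $[t-1,t]$. In particular, $F=\OO(\nu,\gamma)$ and $|r(t)|_\gamma=O(e^{-\nu t})$ imply $r=\OO(\nu,\gamma)$. If $\gamma=a$, the norm $\|r(t)\|_\Hil$ can replace $|r(t)|_a$, because $\jx^{-N-2}dx$ is comparable to $\langle x_0\rangle^{-2a}dz$ in each chart.
\end{remark}

\section{The spectrum of the linearized equation}

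\begin{theorem}[Spectral theory of $\Hop$; \cite{DM}, {\cite[\S8]{DKM}}, {\cite[\S2]{K}}]\label{t-spec}
The operator $-\Hop$ is nonnegative and essentially self-adjoint on $C_c^\infty\subset\Hil$. On functions of angular momentum $\ell$, its spectrum consists of the continuous spectrum $[a^2+\ell(\ell+n-2),\infty[$ and the eigenvalues \eqref{eig}. The eigenfunctions for $\mu_{\ell k}$ are the homogeneous harmonic polynomials $h_\ell$ of degree $\ell$, multiplied by a polynomial of degree $k$ in $|x|^2$. For $\ell\in I$, the transform $f\mapsto(f,Z_\ell(\xi,\cdot))$ annihilates the eigenfunctions, maps the continuous subspace of angular momentum $\ell$ unitarily onto $L^2(]0,\infty[,w_\ell\,d\xi)$, and turns $-\Hop$ into multiplication by $a^2+\xi^2$.
\end{theorem}

The last statement is the Plancherel theorem for the Jacobi transform with parameters $(\frac n2+\ell-1,-\frac N2-1)$. Indeed, if $f=x^\ell g(s)$ and $|x|=\sinh s$, then $\Hop$ acts on $g$ as
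\[
\partial_s^2+\bigl((n+2\ell-1)\coth s-(N+1)\tanh s\bigr)\partial_s-N\ell .
\]

For $0\le\mu\le a^2$, let $V_\mu$ be the span of the eigenfunctions with eigenvalue at most $\mu$, and $V_\mu^-$ the span of those with eigenvalue less than $\mu$. Since $\mu_{\ell k}$ increases with $k$, these spaces are also spanned by the polynomials $|x|^{2k}h_\ell$ with $\ell+2k<a$ and $\mu_{\ell k}\le\mu$, respectively $\mu_{\ell k}<\mu$. Elements of $V_\mu$ have degree at most $\theta(\mu)$, and elements of $V_\mu^-$ have degree less than $\theta(\mu)$. The operator $\Hop+\mu$ is invertible on $V^-_\mu$.

\begin{lemma}[Absence of secular terms]\label{l-nores}
If $\mu+\mu'\le a^2$, then $Q(V_\mu,V_{\mu'})\subset V^-_{\mu+\mu'}$.
\end{lemma}

\begin{proof}
Take spanning elements $f_i=|x|^{2k_i}h_{\ell_i}$ of the two spaces. Put $d_i=\ell_i+2k_i$ and $\mu_i=\mu_{\ell_ik_i}$. The polynomial $Q(f_1,f_2)$ is zero or homogeneous of degree
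\[
d=d_1+d_2-2\le\theta(\mu_1)+\theta(\mu_2)-2\le\theta(\mu_1+\mu_2)-2<a .
\]
The functions $f_1f_2$, $f_1\Delta f_2$ and $f_2\Delta f_1$ are radial multiples of $h_{\ell_1}h_{\ell_2}$. Moreover
\[
2\nabla f_1\cdot\nabla f_2=\Delta(f_1f_2)-f_1\Delta f_2-f_2\Delta f_1,
\]
and $\Delta$ preserves angular momentum. Hence $Q(f_1,f_2)$ is a sum of terms $|x|^{2k}h_\ell$ with $\ell+2k=d$ and $\ell\le\ell_1+\ell_2$. We must show that $\mu_{\ell k}<\mu_1+\mu_2$ for each of them. Note that $\ell(\ell+n-2)$ is nondecreasing on the nonnegative integers.

If $k_1=k_2=0$, then
\[
\mu_{\ell k}\le\omega(d)+d(d+n-2)=Nd<N(d_1+d_2)=\mu_1+\mu_2 .
\]
Otherwise we may assume $k_2\ge1$, so that $\ell_1\ell_2\le d_1(d_2-2)$. The identity
\[
\omega(d_1)+\omega(d_2)-\omega(d)=2p+2(d_1-2)(d_2-2)
\]
and the bound $\ell\le\ell_1+\ell_2$ then give
\begin{align*}
\mu_1+\mu_2-\mu_{\ell k}&\ge2p+2(d_1-2)(d_2-2)-2\ell_1\ell_2\\
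&\ge2p-4(d_2-2)=4(a+1-d_2)>0.\qedhere
\end{align*}
\end{proof}

\begin{lemma}[Growth of generalized eigenfunctions]\label{l-Z}
For $\ell\in I$, the function $Z_\ell$ is even and entire in $\xi$, and
\begin{align*}
|Z_\ell|+\jx|\nabla Z_\ell|&\le C(1+\log\jx)\jx^{a+|\operatorname{Im}\xi|}&&(\xi\in\mathbf C,\ |\xi|\le2),\\
|\partial_\xi^jZ_\ell|&\le C_j(1+\log\jx)^{j+1}\jx^a&&(-1\le\xi\le1).
\end{align*}
\end{lemma}

\begin{proof}
The first assertion is a property of the hypergeometric function. Along a ray $|x|=e^s$, $s\ge0$, the equation $\Hop Z_\ell=-(a^2+\xi^2)Z_\ell$ shows that $y=e^{-as}Z_\ell$ satisfies $|y''+\xi^2y|\le Ce^{-2s}(|y|+|y'|)$. Put $\bar y=(|y|+|y'|)e^{-|\operatorname{Im}\xi|s}/(1+s)$. Variation of constants and $|\xi^{-1}\sin\xi s|\le se^{|\operatorname{Im}\xi|s}$ yield
\[
\bar y(s)\le C+C\int_0^s(1+s')e^{-2s'}\bar y(s')\,ds' .
\]
So $\bar y$ is bounded, by Gronwall's inequality. This is the first estimate. The second follows from Cauchy's inequalities on discs of radius $(1+\log\jx)^{-1}$.
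\end{proof}

Since $\Hop\jx^\gamma\le C_\gamma\jx^\gamma$ for every $\gamma$, the maximum principle for $\partial_t-\Hop$ holds among functions of polynomial growth, on $\R^n$ and on exterior domains. Let $\Sop(t)$ be the solution operator on continuous functions of polynomial growth. It satisfies $|\Sop(t)f|_\gamma\le e^{C_\gamma t}|f|_\gamma$. It agrees with the self-adjoint semigroup when $|f|_\gamma<\infty$ for some $\gamma<a$.

We call a pair $(\nu,\gamma)$ \emph{admissible} if
\[
0<\nu<a^2\qquad\text{and}\qquad\theta(\nu)\le\gamma<2a-\theta(\nu).
\]
For such a pair, an eigenfunction with eigenvalue $\mu<\nu$ has degree $d<\min\{\gamma,2a-\gamma\}$. The eigenprojection $\pi_\mu$ is therefore bounded for $|\cdot|_\gamma$, and integration by parts gives $\pi_\mu\Sop(t)=e^{-\mu t}\pi_\mu=\Sop(t)\pi_\mu$. Let $\Pi_\nu$ be the sum of these projections, including $\pi_0$.

The next estimate is essentially contained in \cite[\S8]{DKM}. We include a short proof. Its barrier is of the type used in \cite{FVWY}, and its second step is a factorization in the manner of \cite{GMM}.

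\begin{lemma}[Semigroup estimate]\label{l-semi}
For admissible $(\nu,\gamma)$, $|\Sop(t)(1-\Pi_\nu)f|_\gamma\le Ce^{-\nu t}|f|_\gamma$.
\end{lemma}

\begin{proof}
Normalize $|f|_\gamma=1$ and put $r=\Sop(t)(1-\Pi_\nu)f$.

\emph{Case 1: $\gamma<a$.} The spectral theorem gives $\|r(t)\|_\Hil\le Ce^{-\nu t}$. By interior regularity, $|r|\le C_Re^{-\nu t}$ on each ball $|x|\le R$. For $b=|x|^\gamma-|x|^{\gamma-1}$, \eqref{power} gives
\[
(\Hop+\omega(\gamma))b=-(2a-2\gamma+1)|x|^{\gamma-1}+O(|x|^{\gamma-2}).
\]
As $\nu\le\omega(\gamma)$, the function $e^{-\nu t}b$ is a positive supersolution on $|x|\ge R$ for large $R$. The maximum principle yields $|r|\le Ce^{-\nu t}b$ there.

\emph{Case 2: $\gamma\ge a$.} Now we can pick $\nu'\in\,]\nu,\omega(\gamma)[$. Choose $0\le\chi\in C_c^\infty$ with $(\Hop-\chi)\jx^\gamma\le-\nu'\jx^\gamma$. The solution of $g_t=(\Hop-\chi)g$, $g(0)=f$, obeys $|g(t)|_\gamma\le e^{-\nu't}$, and
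\[
r(t)=(1-\Pi_\nu)g(t)+\int_0^t\Sop(t-s)(1-\Pi_\nu)(\chi g(s))\,ds .
\]
Since $\chi$ has compact support, Case 1 for the pair $(\nu,\theta(\nu))$ bounds the integrand by $Ce^{-\nu(t-s)}e^{-\nu's}\jx^{\theta(\nu)}$. The claim follows.
\end{proof}

\begin{cor}[Rapidly decaying sources]\label{c-source}
Let $(\nu,\gamma)$ be admissible and $\nu'>\nu$. If $r=\OO(0,\gamma)$ and $r_t-\Hop r=F=\OO(\nu',\gamma)$, then
\[
r=\psi_0+\sum_{\mu<\nu}e^{-\mu t}\psi_\mu+\OO(\nu,\gamma),\qquad\psi_\mu\in V_\mu,\quad(\Hop+\mu)\psi_\mu=0 .
\]
The $\psi_\mu$ and the constants in the remainder are bounded linearly by the constants in the hypotheses.
\end{cor}

\begin{proof}
For each eigenvalue $\mu<\nu$ we have $(e^{\mu t}\pi_\mu r)_t=e^{\mu t}\pi_\mu F$. Integrating from $t$ to $\infty$ gives $\pi_\mu r=e^{-\mu t}\psi_\mu+O(e^{-\nu't})$. Duhamel's formula and Lemma \ref{l-semi} give $|(1-\Pi_\nu)r(t)|_\gamma\le Ce^{-\nu t}$. Remark \ref{r-reg} supplies the derivatives.
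\end{proof}

\section{Uniform parabolicity in a cone}

We use the following known facts about \eqref{fde} with nonnegative, nonzero, integrable data. Solutions are unique, are positive and smooth for $\tau>0$, conserve mass, and obey the comparison principle. Herrero and Pierre \cite{HP} proved that $\liminf_{|y|\to\infty}|y|^N\rho(\tau,y)>0$ for every $\tau>0$. They also proved that, for concentric balls, $\tau,\tau'\ge0$ and $C=C(n,m)$,
\begin{gather}
\int_{B_R}\rho(\tau)\le C\int_{B_{2R}}\rho(\tau')+C|\tau-\tau'|^{N/2}R^{-p},\label{HP1}\\
\sup_{B_R}\rho(\tau)\le C\tau^{-nN/2p}\Bigl(\int_{B_{4R}}\rho(0)\Bigr)^{N/p}+C(\tau/R^2)^{N/2}.\label{HP2}
\end{gather}
Finally, $u(t)\to u_B$ in $L^1$ by \cite{FK,V}.

\begin{lemma}[Estimates in the cone]\label{l-cone}
Assume $(T_q)$, and put $\eta(t,x)=e^{-t}\jx^{\kappa_0}$.
\begin{itemize}
\item[(a)] For $t\ge1$ and $X\ge1$, we have $-\jx^2<\phi\le C+Ce^{-2pt}|x|^2$ and $\int_{|x|>X}u\le CX^{-q}$.
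\item[(b)] On each set $\{t\ge2,\ \eta\le L\}$, we have $P\ge c_L\jx^2$ with $c_L>0$, and $\phi=\OO(0,2)$.
\item[(c)] For each $\beta$, $\jx^{|\beta|-2}\partial_x^\beta\phi\to0$ uniformly as $\eta\to0$.
\item[(d)] Suppose also that $q<p$ and $u_0\ge c|x|^{-n-q}$ for large $|x|$. For each $L>0$ there is $c_L'>0$ such that $\phi\le-c_L'|x|^2$ when $\eta=L$ and $t$ is large.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The lower bound of Herrero and Pierre gives $P(1,x)\le C\jx^2$. Comparison with \eqref{quad} then bounds $\phi$ from above. Covering dyadic annuli by boundedly many balls each and using \eqref{HP1}, we find $\int_{|y|>R}\rho(\tau)\le CR^{-q}+C\tau^{N/2}R^{-p}$. Now take $R=e^{Nt}X$.

(b) Let $t\ge1$. Sending $R\to\infty$ in \eqref{HP2} gives $u\le C$. For $|x|\ge1$, apply \eqref{HP2} to the ball with center $y=e^{Nt}x$ and radius $|y|/8$. This gives
\[
u\le C(e^{Nt}|x|)^{-qN/p}+C|x|^{-N}\le C\bigl(1+\eta^{N^2q/p}\bigr)u_B .
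\]
Together with (a), this bounds $u/u_B$ above and below where $\eta$ is bounded. There, in the charts of Remark \ref{r-reg}, the function $v=\langle x_0\rangle^Nu$ is bounded above and below and solves
\[
v_t=\tfrac1m\Delta_zv^m+N\nabla_z\cdot\bigl((z+x_0/\langle x_0\rangle)v\bigr).
\]
The De Giorgi--Nash--Moser and Schauder estimates \cite{LSU} bound all its derivatives.

(c) For bounded $x$ the claim follows from (b) and convergence in $L^1$. Consider then the class of all sequences $(t_j,x_j)$ with $|x_j|\to\infty$ and $\eta(t_j,x_j)\to0$. By (a) and (b), the functions
\begin{equation}\label{blow}
P_j(t,z)=|x_j|^{-2}P(t_j+t,|x_j|z)
\end{equation}
converge along a subsequence in $C^\infty_{\rm loc}(\R\times(\R^n\setminus\{0\}))$ to a positive solution $P_\infty\le|z|^2$ of \eqref{press}. We may also assume $x_j/|x_j|\to z_0$. It suffices to show that $P_\infty=|z|^2$ for every such limit.

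Let $W_0>0$ be the infimum of $\liminf_jP(t_j,x_j)/|x_j|^2$ over the class. The class contains $(t_j+t,|x_j|z)$ along with $(t_j,x_j)$, so every limit satisfies $P_\infty\ge W_0|z|^2$. By a diagonal argument the infimum is attained, so some limit has $P_\infty(0,z_0)=W_0$. At that point $\partial_tP_\infty=0$, $\nabla P_\infty=2W_0z_0$ and $\Delta P_\infty\ge2nW_0$. Equation \eqref{press} gives $0\ge2pW_0(1-W_0)$. Thus $W_0\ge1$, as required.

(d) If this fails, there are $t_j\to\infty$ and $x_j$ with $\eta(t_j,x_j)=L$ and $\liminf\phi(t_j,x_j)/|x_j|^2\ge0$. By (a) and (b), the functions \eqref{blow} again have a positive limit $P_\infty\le|z|^2$, now with equality at $(0,z_0)$. The difference $P_\infty-|z|^2$ solves the linear parabolic equation given by the first equality in \eqref{phi}. By the strong maximum principle, $P_\infty(0,z)=|z|^2$ on the component of $\R^n\setminus\{0\}$ containing $z_0$.

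Fix $\lambda>1$ and put $x=\lambda x_j$, $y=e^{Nt_j}x$. Apply \eqref{HP1} with center $y$, radius $|y|/4$, $\tau=0$, and $\tau'$ corresponding to $t_j$. For large $j$ we obtain
\[
|y|^{-q}\le C\int_{B_{|x|/2}(x)}u(t_j)+C|x|^{-p}\le C'|x|^{-p},
\]
with $C'$ independent of $\lambda$. Letting $j\to\infty$ gives $(\lambda^{\kappa_0}L)^{Nq}\le C'$, which is false for large $\lambda$.
\end{proof}

Under $(P_\sigma)$, Lemma \ref{l-cone} applies with $q=p$, and we also have the following.

\begin{lemma}[Persistence of the growth exponent]\label{l-persist}
Under $(P_\sigma)$, $|\phi(t)|_\sigma$ is bounded on bounded time intervals.
\end{lemma}

\begin{proof}
Comparison with \eqref{quad} shows that $P/\jx^2$ is bounded above and below for $t\ge0$, and $P$ is continuous up to $t=0$. Let $b=e^{Kt}(|\phi(0)|_\sigma\jx^\sigma+\eps\jx^3)$. Then $|\phi|<b$ at $t=0$ and for large $|x|$. At a first point where $\pm\phi=b$, equation \eqref{phi} gives
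\[
Kb\le\pm\phi_t\le P\Delta b+N|x||\nabla b|+\tfrac N2|\nabla b|^2\le Cb .
\]
Here we used $|\nabla b|\le3b/\jx$ and $b=|\phi|\le C\jx^2$. The constant $C$ does not depend on $K$ or $\eps$, so there is no such point if $K>C$. Let $\eps\to0$.
\end{proof}

\section{Asymptotic estimates in weighted spaces: Proof of Theorem \ref{t-exp}}\label{s-exp}

If $\kappa_0=0$, put $\kappa_1=0$ and $\tphi=\phi$. Otherwise fix $\kappa_1>\kappa_0$ and put $\tphi=\zeta(e^{-t/\kappa_1}\jx)\,\phi$. Here $\zeta$ is smooth, takes values in $[0,1]$, equals $1$ on $[0,1]$ and vanishes on $[2,\infty[$. In both cases Lemma \ref{l-cone} shows that, for $t\ge2$,
\[
\tphi=\OO(0,2),\qquad\jx^2+\tphi\ge c\jx^2,\qquad h(t):=|\tphi(t)|_2+|\nabla\tphi(t)|_1\to0 .
\]
Define $G$ by
\begin{equation}\label{cut}
\tphi_t=\Hop\tphi+Q(\tphi,\tphi)+G .
\end{equation}
If $\kappa_1>0$, then $\sigma=2$, $G=\OO(0,2)$ and $|\phi-\tphi|\le C\jx^2$. Both $G$ and $\phi-\tphi$ vanish where $e^{-t}\jx^{\kappa_1}<1$. If $\kappa_1=0$ they vanish identically. In either case
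\begin{equation}\label{G}
G=\OO(\nu,\sigma+\kappa_1\nu),\qquad|\phi-\tphi|\le Ce^{-\nu t}\jx^{\sigma+\kappa_1\nu}\qquad\text{for all }\nu\ge0 .
\end{equation}

\begin{lemma}[A first exponential rate]\label{l-start}
There is $\nu_1>0$, with $2\nu_1<\min(\Sigma\cup\{a^2\})$, such that $\tphi=\OO(\nu,\sigma+\kappa_1\nu)$ for $0\le\nu\le\nu_1$.
\end{lemma}

\begin{proof}
Since $0<\sigma<2a$, we can choose $\nu=\nu_1$ so small that, in addition, $(2\nu,\gamma)$ is admissible for $\gamma=\sigma+\kappa_1\nu$. If $\kappa_1>0$ we also require $\nu\le q/\kappa_1$. Then $\Pi_{2\nu}=\pi_0$ is the projection onto constants. The quantity
\[
M(t)=\sup_{2\le s\le t}e^{\nu s}|\tphi(s)|_\gamma
\]
is finite by Lemma \ref{l-cone} or Lemma \ref{l-persist}. Put $K=1$ if $\kappa_1>0$ and $K=0$ otherwise.

Regard \eqref{cut} as a linear equation with $c_2=\jx^2+\tphi$ and $c_1=-Nx-\frac N2\nabla\tphi$. For $t\ge3$, Remark \ref{r-reg} bounds $|\nabla\tphi|_{\gamma-1}+|\Delta\tphi|_{\gamma-2}$ by $C(M(t)+K)e^{-\nu t}$. Hence
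\begin{equation}\label{src}
|Q(\tphi,\tphi)+G|_\gamma\le C\bigl(K+h(t)M(t)\bigr)e^{-\nu t}.
\end{equation}

We control $\pi_0\tphi$ by conservation of mass. The function $\tilde u=(\jx^2+\tphi)^{-N/2}$ lies between $u$ and $u_B$. It differs from $u$ only if $\kappa_1>0$ and $\jx\ge e^{t/\kappa_1}$. So Lemma \ref{l-cone}(a) gives $|\int(\tilde u-u_B)|=|\int(\tilde u-u)|\le CKe^{-\nu t}$. By Taylor's formula,
\[
\bigl|\tilde u-u_B+\tfrac N2\jx^{-N-2}\tphi\bigr|\le Ch(t)\jx^{-N-2}|\tphi| .
\]
As $\gamma<2a$, integration shows that $|\pi_0\tphi|$ is also bounded by the right side of \eqref{src}.

Duhamel's formula from time $3$, and Lemma \ref{l-semi} for the pair $(2\nu,\gamma)$, now give
\begin{equation}\label{M}
e^{\nu t}|\tphi(t)|_\gamma\le C(M(3)+K)+C\Bigl(h(t)+\int_3^te^{-\nu(t-s)}h(s)\,ds\Bigr)M(t).
\end{equation}
The coefficient of $M(t)$ tends to zero, so $M$ is bounded. By Remark \ref{r-reg} the claim holds for $\nu=\nu_1$. It holds for $\nu=0$ as well: this follows from the case $\nu=\nu_1$ if $\kappa_1=0$, and from $\tphi=\OO(0,2)$ otherwise. Geometric means of the two bounds give the intermediate cases.
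\end{proof}

For $0\le\nu\le a^2$, let $E(\nu)$ denote the following statement: there are $\Phi_\mu\in V_\mu$, for $\mu\in\Sigma$ with $\mu<\nu$, such that
\[
r_\nu:=\tphi-\sum_{\mu<\nu}e^{-\mu t}\Phi_\mu=\OO(\nu,\Theta_\kappa(\nu))\qquad\text{for every }\kappa>\kappa_1 .
\]
The coefficients are determined by the behavior of $\phi(t,x)$ at fixed $x$, so they depend neither on $\nu$ nor on $\kappa_1$. Lemma \ref{l-start} gives $E(\nu)$, with an empty sum, for $\nu\le\nu_1$.

\begin{lemma}[Expansion of the nonlinearity]\label{l-step}
Let $\nu_1<\nu\le a^2$ and $\kappa>\kappa_1$, and suppose that $E$ holds on $[0,\nu-\nu_1/2]$. For $\mu\in\Sigma$ with $\mu\le\nu$, put
\[
F_\mu=\sum_{\mu'+\mu''=\mu}Q(\Phi_{\mu'},\Phi_{\mu''})\in V_\mu^-,\qquad\Psi_\mu=-(\Hop+\mu)^{-1}F_\mu\in V^-_\mu .
\]
There are $\nu'>\nu$ and $\gamma$, with $\sigma+\kappa_1\nu'\le\gamma<\Theta_\kappa(\nu)$, such that
\begin{equation}\label{Qexp}
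Q(\tphi,\tphi)=\sum_{\mu\le\nu}e^{-\mu t}F_\mu+\OO(\nu',\gamma),
\end{equation}
and such that $r=\tphi-\sum_{\mu\le\nu}e^{-\mu t}\Psi_\mu$ satisfies
\begin{equation}\label{req}
r=\OO(0,\gamma),\qquad r_t-\Hop r=\OO(\nu',\gamma).
\end{equation}
\end{lemma}

\begin{proof}
All elements of $\Sigma$ exceed $\nu_1$. Hence $F_\mu$ involves only coefficients already defined. It lies in $V_\mu^-$ by Lemma \ref{l-nores}.

Fix $\kappa'\in\,]\kappa_1,\kappa[$ and write $\Theta=\Theta_{\kappa'}$. We claim that
\begin{equation}\label{strict}
\Theta(\nu_1)+\Theta(\nu-\nu_1)-2<\Theta_\kappa(\nu).
\end{equation}
Indeed, $\Theta$ is convex and $\Theta(0)=\sigma\le2$. So the left side is at most $\Theta(\nu)$, with equality only if $\Theta$ is affine on $[0,\nu]$. In that case $\Theta(\nu)=\sigma+\kappa'\nu<\Theta_\kappa(\nu)$.

By \eqref{strict} and continuity, we can choose $\nu'\in\,]\nu,\nu+\nu_1/2[$ and $\gamma<\Theta_\kappa(\nu)$ such that
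\[
\Sigma\cap\,]\nu,\nu'[\,=\emptyset,\qquad\Theta(\nu_1)+\Theta(\nu'-\nu_1)-2\le\gamma,\qquad\sigma+\kappa_1\nu'\le\gamma .
\]
Elements of $V_\nu^-$ have degree less than $\theta(\nu)$, so we may also arrange that their degrees are at most $\gamma$. Since $\tphi=r_{\nu_1}$, bilinearity gives
\begin{equation}\label{bil}
\begin{split}
Q(\tphi,\tphi)=Q(r_{\nu'-\nu_1},r_{\nu_1})
&+\sum_{\mu<\nu'-\nu_1}Q(e^{-\mu t}\Phi_\mu,r_{\nu'-\mu})\\
&+\sum_{\mu+\mu'<\nu'}e^{-(\mu+\mu')t}Q(\Phi_\mu,\Phi_{\mu'}).
\end{split}
\end{equation}
The last sum is the one in \eqref{Qexp}. We have $e^{-\mu t}\Phi_\mu=\OO(\mu,\Theta(\mu))$. For $\nu_1<\mu<\nu'-\nu_1$, convexity gives
\[
\Theta(\mu)+\Theta(\nu'-\mu)\le\Theta(\nu_1)+\Theta(\nu'-\nu_1).
\]
By \eqref{prod}, the other terms of \eqref{bil} are therefore $\OO(\nu',\gamma)$. This proves \eqref{Qexp}. Finally, \eqref{req} follows from $\tphi=\OO(0,\sigma)$, \eqref{cut}, \eqref{G} and $(\partial_t-\Hop)(e^{-\mu t}\Psi_\mu)=e^{-\mu t}F_\mu$.
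\end{proof}

\begin{proof}[Proof of Theorem \ref{t-exp}]
We show by induction, in steps of length $\nu_1/2$, that $E(\nu)$ holds on the interval where
\begin{equation}\label{range}
\nu<a^2\qquad\text{and}\qquad\sigma+\kappa_1\nu<2a-\theta(\nu).
\end{equation}
Let $\nu>\nu_1$ satisfy \eqref{range}, and assume $E$ on $[0,\nu-\nu_1/2]$. It suffices to treat $\kappa$ close to $\kappa_1$, and then $(\nu,\Theta_\kappa(\nu))$ is admissible. Apply Corollary \ref{c-source}, for this pair, to the function $r$ of Lemma \ref{l-step}. The constant $\psi_0$ vanishes because $\tphi\to0$ pointwise. We obtain $E(\nu)$ with $\Phi_\mu=\Psi_\mu+\psi_\mu\in V_\mu$. In particular,
\begin{equation}\label{rec}
(\Hop+\mu)\Phi_\mu=-\sum_{\mu'+\mu''=\mu}Q(\Phi_{\mu'},\Phi_{\mu''}).
\end{equation}
Given $\nu<\nu_*$ and $\kappa>\kappa_0$, we may take $\kappa_1<\kappa$ such that \eqref{range} holds. Then $E(\nu)$ and \eqref{G} give \eqref{exp}.
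\end{proof}

\section{Higher asymptotics in the continuous spectrum: Proof of Theorems \ref{t-cont} and \ref{t-conj}}

\begin{proof}[Proof of Theorem \ref{t-cont}]
By \eqref{thin}, $\nu_*=a^2$, and we can choose $\kappa_1$ as in Section \ref{s-exp} and $\kappa>\kappa_1$ with $\sigma+\kappa a^2<a$. Then $E(\nu)$ holds for all $\nu<a^2$, and $\Theta_\kappa(a^2)=a$. Lemma \ref{l-step} with $\nu=a^2$ provides $\gamma<a$, $\nu'>a^2$ and
\[
r=\tphi-\sum_{\mu\le a^2}e^{-\mu t}\Psi_\mu=\OO(0,\gamma),\qquad F:=r_t-\Hop r=\OO(\nu',\gamma).
\]
As $\gamma<a$, $r(t)$ lies in the domain of $\Hop$ and this equation holds in $\Hil$. Choose $\delta>0$ so small that $2\delta<\min\{1,a-\gamma\}$, $a^2+4\delta^2<\nu'$, and no eigenvalue lies in $]a^2,a^2+\delta^2]$. We split $r$ into three spectral components.

First, for each eigenvalue $\mu\le a^2$ we have $\pi_\mu r=e^{-\mu t}\psi_\mu+O(e^{-\nu't})$, as in Corollary \ref{c-source}, and again $\psi_0=0$. Put $\Phi_\mu=\Psi_\mu+\psi_\mu$, with $\psi_\mu=0$ if $\mu$ is not an eigenvalue.

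Second, the component of $r$ belonging to $]a^2+\delta^2,\infty[$ is $O(e^{-(a^2+\delta^2)t})$ in $\Hil$, by Duhamel's formula.

Third, since $\delta<1$, the continuous spectrum in $[a^2,a^2+\delta^2]$ involves only $\ell\in I$. By Lemma \ref{l-Z}, $(r(t),Z_\ell(\xi,\cdot))$ is even and holomorphic in $|\xi|<2\delta$. Integration by parts gives
\begin{equation}\label{ode}
\frac d{dt}\Bigl[e^{(a^2+\xi^2)t}(r,Z_\ell)\Bigr]=e^{(a^2+\xi^2)t}(F,Z_\ell),\qquad|(F,Z_\ell)|\le Ce^{-\nu't}.
\end{equation}
The bracket therefore converges uniformly on this disc to an even holomorphic function $A_\ell(\xi)$. For $0\le\xi\le\delta$ we get $(r,Z_\ell)=e^{-(a^2+\xi^2)t}A_\ell(\xi)+O(e^{-\nu't})$.

Let $Y(t,x)$ denote the sum of the integrals in \eqref{cont}. It solves $Y_t=\Hop Y$. By Theorem \ref{t-spec}, the three estimates combine to
\[
\Bigl\|r-\sum_{\mu\le a^2}e^{-\mu t}\psi_\mu-Y\Bigr\|_\Hil\le Ce^{-(a^2+\delta^2)t}.
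\]
The function inside the norm solves the same equation as $r$. So Remark \ref{r-reg} yields
\begin{equation}\label{contO}
\tphi=\sum_{\mu\le a^2}e^{-\mu t}\Phi_\mu+Y+\OO(a^2+\delta^2,a).
\end{equation}
Also $|\phi-\tphi|\le Ce^{-\nu't}\jx^\gamma$ by \eqref{G}, which proves \eqref{cont}. Dominated convergence gives $\|Y(t)\|_\Hil=o(e^{-a^2t})$. By Remark \ref{r-reg}, $|Y(t)|_a=o(e^{-a^2t})$ and $Y=\OO(a^2,a)$. In particular, \eqref{contO} establishes $E(a^2)$.

It remains to expand $Y$. The function $\xi\mapsto A_\ell Z_\ell w_\ell$ is even and smooth on $[-\delta,\delta]$. By Lemma \ref{l-Z}, its $j$th derivative is bounded by $C_j(1+\log\jx)^{j+1}\jx^a$. Insert its Taylor expansion at $\xi=0$, with remainder of order $\xi^{2J}$, and use
\[
\int_0^\delta e^{-\xi^2t}\xi^{2j}\,d\xi=\tfrac12\Gamma(j+\tfrac12)\,t^{-j-\frac12}+O(e^{-\delta^2t}).
\]
This gives \eqref{series}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-conj}]
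After a translation in $t$ we have $u_0\le2u_B$, so $(T_p)$ holds. Thus $\sigma=2$, $\kappa_1=0$ and $\tphi=\phi$. As $p>2$, \eqref{thin} is satisfied, and $E(\nu)$ holds for $0\le\nu\le a^2$. We have to pass from $\phi$ to $u$.

Fix $\kappa>0$ and put $\vartheta=\Theta_\kappa-2$. This function is convex and vanishes at $0$, so it is superadditive. Call a function $f(t,x)$ \emph{expandable} if there are time-independent $f_\mu=\OO(0,\vartheta(\mu))$ with
\[
R_\nu f:=f-\sum_{\mu<\nu}e^{-\mu t}f_\mu=\OO(\nu,\vartheta(\nu))\qquad\text{for all }0\le\nu\le a^2 .
\]
A product of expandable functions is expandable, with $(fg)_\mu=\sum_{\mu'+\mu''=\mu}f_{\mu'}g_{\mu''}$, because
\[
R_\nu(fg)=(R_\nu f)\,g+\sum_{\mu<\nu}e^{-\mu t}f_\mu\,R_{\nu-\mu}g .
\]
Now $g=\phi/\jx^2$ is expandable with rational coefficients, and $1+g$ is bounded away from zero. Choose an integer $J>a^2/\min\Sigma$. Taylor's formula gives
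\[
\frac u{u_B}-1=\sum_{j=1}^{J-1}\binom{-N/2}{j}g^j+g^J\,\OO(0,0).
\]
Here $g=R_{\nu/J}\,g$, so $g^J=\OO(\nu,J\vartheta(\nu/J))=\OO(\nu,\vartheta(\nu))$. Hence $u/u_B-1$ is expandable. Its coefficients, which we call $\jx^{-2}u_\mu$, are rational and independent of $\kappa$. If $\nu>2p=\omega(2)$, then $\theta(\nu)>2$, so $\Theta_\kappa(\nu)=\theta(\nu)$ for small $\kappa$. This proves \eqref{conj}.

Suppose now that the center of mass vanishes, a property which the flow preserves. Let $\Sigma'\subset\Sigma$ consist of the sums of eigenvalues with $\ell+2k\ge2$. It is closed under addition, so it suffices to show that $\Phi_\mu=0$ for $\mu\notin\Sigma'$, $\mu<a^2$. Let $\mu$ be the least counterexample. By \eqref{rec}, $\Phi_\mu$ is an eigenfunction. Therefore $\mu=\mu_{10}=N$ and $\Phi_N=b\cdot x$ with $b\neq0$.

Since $\mu_{\ell k}\ge\mu_{\ell0}=N\ell$, all $\Phi_{\mu'}$ with $\mu'<N$ are radial. So are the $u_{\mu'}$ with $\mu'<N$, and so is $u_N+\frac N2\,b\cdot x$. Take the numerator of \eqref{conj} with $\nu=a^2$ and pair it with $b\cdot x$, which is allowed as $a+1<2a$. We find
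\[
0=\int(b\cdot x)(u-u_B)\,dx=-\tfrac N2\|b\cdot x\|_\Hil^2\,e^{-Nt}+o(e^{-Nt}),
\]
a contradiction.
\end{proof}

\section{Optimality: Proof of Theorem \ref{t-opt}}

\begin{proof}[Proof of part (a)]
The radial function $Z=Z_0(0,\cdot)$ is not constant, since $\Hop Z=-a^2Z$ and $Z(0)=1$. So there is a radial $g\in C_c^\infty$ with $\int g=0$ and $\int gZ\neq0$. For small $\eps>0$, the datum $u_0=u_B+\eps g$ satisfies $(P_\sigma)$ and \eqref{thin} with $\sigma=1$. Moreover
\[
(\phi(0),Z)=-\frac{2\eps}N\int gZ\,dx+O(\eps^2).
\]

We track the dependence on $\eps$ in Section \ref{s-exp}; all constants and times $t_0$ below are independent of $\eps$. Comparison with the stationary pressures $\jx^2\pm C\eps$ gives $|\phi|\le C\eps$. The data $\phi(0)/\eps$ are bounded in $C_c^\infty$, so parabolic regularity gives $\phi=\eps\,\OO(0,0)$ for all $t\ge0$. In \eqref{M} we thus have $K=0$, $M(3)\le C\eps$ and $h\le C\eps$. Hence $\phi=\eps\,\OO(\nu_1,\sigma)$. Each later estimate is derived from this one by finitely many applications of the bilinear identity \eqref{bil} and the linear Corollary \ref{c-source}, with exponents independent of $\eps$. Consequently the bounds for $\Phi_\mu$ and $r_\nu$ all carry a factor $\eps$, and \eqref{Qexp} for $\nu=a^2$ becomes
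\[
Q(\phi,\phi)=\sum_{\mu\le a^2}e^{-\mu t}F_\mu+\eps^2\,\OO(\nu',\gamma),\qquad\nu'>a^2,\quad\gamma<a .
\]

The polynomials $F_\mu$ and $\Psi_\mu$ are sums of eigenfunctions. By Theorem \ref{t-spec} and continuity in $\xi$, they pair to zero with $Z$. Thus $|(Q(\phi,\phi),Z)|\le C\eps^2e^{-\nu't}$ for $t\ge t_0$. The same bound holds on $[0,t_0]$ because $\phi=\eps\,\OO(0,0)$. As in \eqref{ode}, we obtain
\begin{align*}
A_0(0)=\lim_{t\to\infty}e^{a^2t}(\phi(t),Z)&=(\phi(0),Z)+\int_0^\infty e^{a^2t}(Q(\phi,\phi),Z)\,dt\\
&=-\frac{2\eps}N\int gZ\,dx+O(\eps^2).
\end{align*}
This is nonzero for small $\eps$. Now evaluate \eqref{series} at $x=0$, where $Z_0=1$ (and $Z_1=0$ if $n=1$). If $a$ is an even integer, then $w_0(0)>0$ and $\Upsilon_0(0)\neq0$. Otherwise $w_0$ has a double zero, so $\Upsilon_0(0)=0\neq\Upsilon_1(0)$.
\end{proof}

\begin{proof}[Proof of part (b)]
In both cases of the statement $2+\kappa_0a^2\ge a$, with equality exactly when $p>2$ and $q=q_*$. So \eqref{nustar} gives
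\[
\gamma_*:=2+\kappa_0\nu_*=2a-\theta(\nu_*)\ge a,\qquad\omega(\gamma_*)=\nu_*,
\]
and $\nu_*<a^2$ except in the case of equality. By convexity, $\theta(\mu)<2+\kappa_0\mu$ for $\mu<\nu_*$. If $\nu_*\in\Sigma$, then $\deg\Phi_{\nu_*}<a\le\gamma_*$. Hence there is $\kappa\in\,]0,\kappa_0[$ with
\begin{equation}\label{deg}
e^{-\mu t}\Phi_\mu=\OO(\mu,2+\kappa\mu)\qquad\text{for all }\mu\le\nu_* .
\end{equation}
Put $\Phi=\sum_{\mu\le\nu_*}e^{-\mu t}\Phi_\mu$ and $r=\phi-\Phi$. On each cone $\{\eta\le L\}$, the quantity $e^{-t}\jx^\kappa$ tends to zero uniformly as $t\to\infty$. By \eqref{deg}, so does $\jx^{|\beta|-2}\partial_x^\beta\Phi$. Lemma \ref{l-cone}(d) therefore gives
\begin{equation}\label{edge}
r\le-\tfrac12c_L'|x|^2\qquad\text{when $\eta=L$ and $t$ is large.}
\end{equation}
On the set $\eta=L$, $|x|^2$ is comparable to $e^{-\nu_*t}|x|^{\gamma_*}$. If $p>2$ and $q=q_*$, then $\nu_*=a^2$ and $\gamma_*=a$, and the claim follows.

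Now let $\nu_*<a^2$, and suppose the claim fails. Then $r=O(e^{-\nu t})$ locally uniformly, for all $\nu>\nu_*$ sufficiently close to $\nu_*$. By interpolation with Lemma \ref{l-cone}(b), the same holds for the first and second derivatives of $r$. Fix such a $\nu<a^2$, so close to $\nu_*$ that $\Sigma\cap\,]\nu_*,\nu]=\emptyset$ and that there exists $\gamma$ with
\[
\max\{a,2+\kappa\nu\}<\gamma<2a-\theta(\nu).
\]
Then $\gamma<\gamma_*$ and $\omega(\gamma)>\nu$. Subtracting equations, we have
\[
r_t-\mathcal Lr=F,\qquad\mathcal L=\Hop+Q(\phi+\Phi,\,\cdot\,),\qquad F=\Hop\Phi+Q(\Phi,\Phi)-\Phi_t .
\]
This shows that $F=O(e^{-\nu t})$ locally. But $F$ is a finite sum of exponentials in $t$, so its terms with rates at most $\nu_*$ cancel. Only the products $e^{-(\mu+\mu')t}Q(\Phi_\mu,\Phi_{\mu'})$ with $\mu+\mu'>\nu$ remain. By \eqref{deg} and \eqref{prod},
\[
|F|\le C(e^{-t}\jx^\kappa)^\nu\jx^2\le Ce^{-\nu t}\jx^\gamma\qquad\text{where }\eta\le1 .
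\]

Fix $\nu''\in\,]\nu_*,\nu[$ and consider $D=\{t\ge T,\ |x|\ge R,\ \eta\le L\}$. By \eqref{power} and Lemma \ref{l-cone}(c), we can make $|x|^{-\gamma}\mathcal L|x|^\gamma$ as close to $-\omega(\gamma)$ on $D$ as we wish, by taking $R,T$ large and $L\le1$ small. The same holds for $\gamma_*$. For such a choice, $\mathcal L$ is elliptic on $D$, and the functions
\[
b_1=e^{-\nu t}|x|^\gamma,\qquad b_2=e^{-\nu''t}\bigl(|x|^{\gamma_*}-R^{\gamma_*-\gamma}|x|^\gamma\bigr)
\]
satisfy $(\partial_t-\mathcal L)b_1\ge cb_1$ with $c>0$, and $(\partial_t-\mathcal L)b_2\le0$. Here we used $\omega(\gamma_*)<\nu''<\nu<\omega(\gamma)$.

For large $K$, the function $Kb_1-b_2-r$ is thus a supersolution in $D$. It is also nonnegative on the parabolic boundary. Indeed, on $|x|=R$ we have $b_2=0$ and $r=O(e^{-\nu t})$. On $\eta=L$ we have $b_2=o(|x|^2)$, so $r+b_2\le0$ for large $t$ by \eqref{edge}. The rest of the parabolic boundary is bounded, and is handled by increasing $K$. The maximum principle gives $r\le Kb_1-b_2$ in $D$. On $|x|=2R$ this means $r\le Ce^{-\nu t}-c'e^{-\nu''t}$ for large $t$, with $c'>0$. As $\nu''<\nu$, this contradicts $r=O(e^{-\nu t})$.
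\end{proof}

\end{document}
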